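\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=25mm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{proposition}[definition]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[definition]{Example}

\def\A{\mathcal A}
\def\C{\mathcal C}
\def\G{\mathcal G}
\def\cO{\mathcal O}
\def\cP{\mathcal P}
\def\cS{\mathcal S}
\def\T{\mathcal T}
\def\D{\mathcal D}
\def\Dp{\mathcal D_{\mathrm{pure}}}
\def\bF{\mathbf F}
\def\bT{\mathbf T}
\def\Ch{\mathbf{Ch}}
\def\Z{\mathbb Z}
\def\Ab{\mathrm{Ab}}
\def\Add{\mathrm{Add}}
\def\Hom{\mathrm{Hom}}
\def\ev{\mathrm{ev}}
\def\coind{\mathrm{coind}}
\def\Coind{\mathrm{Coind}}
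\def\Qcoh{\mathrm{Qcoh}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ob}{Ob}
\newcommand{\Mod}[1]{\mathrm{Mod}\text{-}#1}
\newcommand{\fp}[1]{\mathrm{mod}\text{-}#1}
\newcommand{\lfp}[1]{#1\text{-}\mathrm{mod}}
\newcommand{\cmod}[1]{\mathrm{Mod}_{\mathrm{cart}}(#1)}

\title{A derived representation theorem for cartesian modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Estrada and Virili identified the cartesian modules over a strict diagram of rings with the locally flat objects of a second category of cartesian modules. We prove a representation theorem for an arbitrary pseudofunctor with values in small preadditive categories, assuming neither strictness nor flatness. Its cartesian modules are the locally fp-injective objects of a Grothendieck category whose injectives are the pure-injective modules and whose unbounded derived category is the pure derived category. We also determine when such a theorem holds for flat objects. In particular, on a quasi-compact quasi-separated algebraic stack with affine stabilizers at closed points, the embedding of Estrada and Virili is a derived equivalence if and only if the diagonal is affine. Finally, we show that the pure derived category of a quasi-compact quasi-separated scheme is compactly generated.
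\end{abstract}

\tableofcontents

\section{Introduction}

Let $\C$ be a small category. A \emph{representation} of $\C$ is a pseudofunctor $R\colon\C\to\Add$ with values in small preadditive categories. A \emph{cartesian $R$-module} is a family of right $R_c$-modules $M_c$ with coherent isomorphisms $M_c\otimes_{R_c}R_d\cong M_d$, one for each arrow $c\to d$. Quasi-coherent sheaves on schemes and algebraic stacks are examples. There the representation is \emph{right flat}, meaning that the functors $-\otimes_{R_c}R_d$ are exact. Adically complete modules come from representations that are not flat. In every case $\cmod R$ has an exact structure, given by the sequences that are pure exact at each $c$, and so it has a \emph{pure derived category} $\Dp(R)$. For a scheme this is the category studied in \cite{EGO}.

Over a single ring $A$, there are two classical ways of turning purity into ordinary homological algebra. The Yoneda functor identifies $\Mod A$ with the flat objects of $((\fp A)^{op},\Ab)$, and the tensor functor identifies it with the fp-injective objects of $(\lfp A,\Ab)$; see \cite{CB,GJ}. The Representation Theorem of Estrada and Virili \cite[Section 4.3]{EV} globalizes the first. For a strict representation $R$ with values in rings, they put $R_{fp}(c)=\fp{R_c}$ and show that the componentwise Yoneda functor
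$$Y\colon\cmod R\longrightarrow\cmod{R_{fp}}$$
is an equivalence onto the locally flat objects.

This theorem has two limitations. First, $\cmod{R_{fp}}$ is shown to be a Grothendieck category only for right flat $R$, and we will see that in general it is not one (Example \ref{adic}). Second, the theorem matches objects, morphisms and short exact sequences, but it does not compare derived categories. Our main result removes both limitations. To state it, call a functor from $\cmod R$ to a Grothendieck category a \emph{generating embedding} if it is fully faithful, preserves direct limits, preserves and reflects exactness, and has a generating image.

\medskip\noindent
{\bf Derived Representation Theorem.} {\em Let $R\colon\C\to\Add$ be any representation.
\begin{enumerate}[\rm (1)]
\item There are a Grothendieck category $\T(R)$ and a colimit preserving functor $\tau\colon\cmod R\to\T(R)$ which is an equivalence of exact categories onto the locally fp-injective objects. It identifies the pure-injective cartesian modules with the injective objects of $\T(R)$, and it induces an equivalence
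$$\Dp(R)\cong\D(\T(R))\,.$$
\item A generating embedding $\cmod R\to\cP(R)$ exists if and only if direct limits commute with kernels in $\cmod R$. It is then unique, its image consists of the locally flat objects, and it induces an equivalence $\Dp(R)\cong\D(\cP(R))$. The condition holds for right flat $R$, and fails for some strict representations by finite commutative rings.
\end{enumerate}}
\begin{proof}
See Theorem \ref{main} and Example \ref{adic}.
\end{proof}

Part (1) rests on a result of independent interest (Theorem \ref{tensor_thm}): an exact structure on a locally presentable additive category comes from a colimit preserving embedding in a Grothendieck category exactly when it is closed under direct limits, and the embedding can then be chosen to match the injectives.

Let us compare this with earlier work. Schlegel \cite[Theorem A]{Schlegel} constructs such an embedding for a locally \emph{finitely} presented category with an exact structure coming from its finitely presented objects. He localizes a category of functors, and so do we. For tensor purity in a closed symmetric monoidal Grothendieck category, Holm and Odaba\c{s}{\i} \cite[Theorem D]{HO} match the pure-injectives with the injectives of an enriched functor category, assuming dualizable generators and a finitely presented unit. Theorem \ref{tensor_thm} needs neither finiteness nor a tensor product. Its use of pure-injectivity follows an idea found in \cite[Section 5]{SaS}. As abelian categories, $\cP(R)$ and $\T(R)$ are the left heart of \cite{HKRW} and its dual, for which derived equivalences are known; the point of (1) is that the dual heart is always Grothendieck. Kelly \cite{Kelly} proved that the left heart is Grothendieck when direct limits are strongly exact, so the existence statement in (2) is essentially his.

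It remains to decide when $\cP(R)$ is the category $\cmod{R_{fp}}$ of Estrada and Virili, that is, when their theorem extends to derived categories. Theorem \ref{criterion} gives a criterion for right flat representations. In geometry it takes the following form.

\medskip\noindent
{\bf Theorem.} {\em Let $X$ be a quasi-compact quasi-separated algebraic stack with affine stabilizers at closed points, and let $R$ be its structure representation. Then $Y$ induces an equivalence
$$\Dp(R)\cong\D(\cmod{R_{fp}})$$
if and only if the locally flat objects generate $\cmod{R_{fp}}$, if and only if $X$ has affine diagonal. None of the three hypotheses on $X$ can be omitted.}
\begin{proof}
See Theorem \ref{stacks} and Example \ref{sharp}.
\end{proof}

For a scheme, the condition is semi-separatedness. Sl\'avik and \v{S}\v{t}ov\'{\i}\v{c}ek \cite{SlS} showed that a quasi-compact quasi-separated scheme with enough flat quasi-coherent sheaves is semi-separated. Totaro \cite{Totaro} and Gross \cite{Gross} obtained an affine diagonal for stacks with enough vector bundles. Our proof gives a common extension of these implications (Corollary \ref{flatgen}).

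We finish with two applications. The first is stated in \cite[Section 5]{EV} for all strict representations by rings, but the proofs there use that $\cmod{R_{fp}}$ is Grothendieck.

\medskip\noindent
{\bf Corollary.} {\em Over any representation $R\colon\C\to\Add$, every cartesian module has a pure-injective envelope, and $\Dp(R)$ is the homotopy category of an injective model structure on $\Ch(\cmod R)$.}
\begin{proof}
See Corollary \ref{envelopes}.
\end{proof}

\noindent
{\bf Theorem.} {\em The pure derived category of a quasi-compact quasi-separated scheme is compactly generated by the finitely presented sheaves.}
\begin{proof}
See Theorem \ref{compact}.
\end{proof}

\section{Preliminaries: Functor categories and exact categories}

Functors between preadditive categories are additive. A \emph{direct limit} is a colimit over a directed poset.

\subsection{The Yoneda and tensor embeddings}\label{classical}

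Let $S$ be a small preadditive category. We write $\Mod S$ for the right $S$-modules, and $\fp S$ and $\lfp S$ for the finitely presented right and left modules. Put
$$\bF(S)=((\fp S)^{op},\Ab)\,,\qquad \bT(S)=(\lfp S,\Ab)\,.$$
We use the following standard facts; see \cite[Sections 1.4 and 3]{CB} and \cite[Chapters 4 and 12]{Prest}.
\begin{enumerate}[\rm --]
\item The functor $Y\colon\Mod S\to\bF(S)$, $M\mapsto\Hom(-,M)$, is fully faithful, preserves direct limits and has a left adjoint. Its essential image consists of the flat functors. The $YK$ with $K\in\fp S$ are projective generators.
\item The functor $\Theta\colon\Mod S\to\bT(S)$, $M\mapsto M\otimes_S-$, is fully faithful and preserves colimits and products. Its essential image consists of the fp-injective functors.
\item A sequence $0\to L\to M\to N\to0$ is pure exact if and only if $Y$ makes it exact, if and only if $\Theta$ makes it exact, if and only if it is a direct limit of split exact sequences.
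\item The functor $\Theta E$ is injective if and only if $E$ is pure-injective, if and only if every summation map $E^{(I)}\to E$ extends to $E^I$.
\end{enumerate}

\subsection{Change of base}

A functor $\phi\colon S\to S'$ induces extension and restriction of scalars, $\phi_!\dashv\phi^*$. It is \emph{right flat} if $\phi_!$ is exact. We denote the restriction of $\phi_!$ to finitely presented modules by the corresponding capital letter, $\Phi\colon\fp S\to\fp{S'}$. It induces an adjunction $\Phi_!\colon\bF(S)\rightleftarrows\bF(S')\colon\Phi^*$, in which both functors preserve colimits. For rings, the first two parts of the next lemma are in \cite[Section 4.1]{EV}.

\begin{lemma}\label{basechange}
\begin{enumerate}[\rm (1)]
\item There are natural isomorphisms $\Phi_!Y\cong Y\phi_!$ and $\Phi^*Y\cong Y\phi^*$, compatible with composition in $\phi$.
\item If $\phi$ is right flat, then $\Phi_!$ is exact.
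\item If $\phi\colon A\to B$ is a flat map of commutative rings, then $\Phi^*\Phi_!G\cong G\otimes_AB$ for $G\in\bF(A)$, where $(G\otimes_AB)(K)=G(K)\otimes_AB$.
\item Let $\phi\colon A\to B$ and $\psi\colon A\to A'$ be maps of commutative rings, and let $\phi'\colon A'\to A'\otimes_AB$ and $\psi'\colon B\to A'\otimes_AB$ be the induced maps. The base change morphism $\Psi_!\Phi^*\to(\Phi')^*\Psi'_!$ is invertible.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The functors $\Phi_!Y$ and $Y\phi_!$ preserve direct limits and are canonically isomorphic on $\fp S$. This isomorphism extends uniquely to $\Mod S$, and uniqueness gives the compatibility. The second isomorphism is the adjunction $\phi_!\dashv\phi^*$.

(2) Let $YP_2\to YP_1\to YP_0$ be the beginning of a projective resolution, and let $Z=\Ker(P_1\to P_0)$. Then $YP_2\to YZ$ is onto, and hence so is $Y\phi_!P_2\to Y\phi_!Z$. Since $Y\phi_!$ is left exact, the first left derived functor of $\Phi_!$ vanishes.

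(3) The unit extends $B$-linearly to a map $G\otimes_AB\to\Phi^*\Phi_!G$. Both sides preserve colimits in $G$. For $G=YL$, the map is the isomorphism $\Hom_A(K,L)\otimes_AB\to\Hom_B(K\otimes_AB,L\otimes_AB)$.

(4) Both sides preserve colimits. On $YM$, the morphism is the image under $Y$ of the isomorphism $M\otimes_AA'\to M\otimes_B(A'\otimes_AB)$.
\end{proof}

\subsection{Exact categories}

The distinguished sequences of an exact category are called \emph{conflations}, and their two maps \emph{inflations} and \emph{deflations}; see \cite{Buehler}. A complex is \emph{acyclic} if it is spliced from conflations. The derived category $\D(\A)$ is the quotient of the unbounded homotopy category by the acyclic complexes.

\begin{definition}
An exact category is \emph{presentable} if its underlying category is locally presentable. It has \emph{exact direct limits} if every direct limit of conflations is a conflation. An \emph{exact embedding} is a fully faithful functor to an abelian category such that a sequence is a conflation if and only if its image is short exact.
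\end{definition}

A presentable exact category has kernels and cokernels. The following \emph{cancellation} property therefore holds \cite[Proposition 2.16]{Buehler}: if $gf$ is an inflation then so is $f$, and if $gf$ is a deflation then so is $g$. If direct limits are exact, then inflations and deflations are closed under direct limits. This does not force direct limits to commute with arbitrary kernels.

For a Grothendieck category $\G$, the category $\Ch(\G)$ has an \emph{injective model structure} \cite[Section 2]{Hovey}. Its cofibrations are the monomorphisms and its weak equivalences are the quasi-isomorphisms. Every fibration is a degreewise split epimorphism whose kernel has injective terms. In particular, every complex has a quasi-isomorphism to a complex of injectives.

\begin{lemma}\label{verdier}
Let $\A$ be a presentable exact category, and let $f\colon\A\to\G$ be an exact embedding that preserves kernels or preserves cokernels. Suppose that every complex over $\G$ has a quasi-isomorphism to a complex $fM$, or that every complex has one from a complex $fM$. Then $f$ induces an equivalence $\D(\A)\cong\D(\G)$.
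\end{lemma}
\begin{proof}
Cutting a complex $M$ along the kernels, or the cokernels, of its differentials shows that $M$ is acyclic if and only if $fM$ is. The claim is now the usual criterion for localizing a full triangulated subcategory \cite[Proposition 10.2.7]{KS}.
\end{proof}

\section{Embeddings of presentable exact categories}

Throughout this section $\A$ is a presentable exact category. Fix a regular cardinal $\lambda$ such that $\A$ is locally $\lambda$-presentable, and let $\cS$ be a skeleton of its $\lambda$-presentable objects. The functor
$$h\colon\A\to\Mod\cS\,,\qquad M\mapsto\Hom(-,M)|_{\cS}\,,$$
is fully faithful, and it preserves limits and $\lambda$-directed colimits \cite[Proposition 1.26]{AR}.

\subsection{Injective objects}

An object $E$ is \emph{injective} if $\Hom(-,E)$ sends inflations to surjections. The next proof is a deconstruction argument of the kind used in \cite{Sto,Kelly}. It needs two facts about a locally $\lambda$-presentable category \cite[Proposition 2.30, Theorem 2.33 and its remark]{AR}. Every $\lambda$-pure morphism is a direct limit of split monomorphisms. Moreover, there is a regular $\gamma\geq\lambda$ such that every morphism with $\gamma$-presentable domain factors through a $\lambda$-pure morphism with $\gamma$-presentable domain.

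\begin{lemma}\label{enough}
If $\A$ has exact direct limits, then every object has an inflation into an injective object.
\end{lemma}
\begin{proof}
Choose $\gamma$ as above for the arrow category $\A^\to$, which is locally $\lambda$-presentable. Let $I$ be a set of representatives of the inflations that are $\gamma$-presentable in $\A^\to$.

Let $i\colon M\to N$ be an inflation with cokernel $C\neq0$. Since $i$ is a colimit of $\gamma$-presentable arrows, some morphism from such an arrow to $i$ is non-zero on cokernels. So there is a $\lambda$-pure morphism $i_0\to i$, where $i_0\colon M_0\to N_0$ is $\gamma$-presentable and has cokernel $C_0\neq0$. The maps $M_0\to M$ and $C_0\to C$ are direct limits of split monomorphisms, hence inflations. By cancellation $i_0$ is an inflation, and we may assume $i_0\in I$. Put $M'=M\sqcup_{M_0}N_0$. The conflation $M\to M'\to C_0$ maps to $M\to N\to C$, so $M'\to N$ is an inflation by the five lemma \cite[Corollary 3.2]{Buehler}.

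Repeat this with $M'\to N$ and continue transfinitely, taking direct limits at limit ordinals. We get a strictly increasing chain of inflations into $N$. It reaches $N$, because $\A$ is well-powered. Thus every inflation is a transfinite composite of pushouts of maps in $I$, and an object that is injective with respect to $I$ is injective. By the small object argument, every object maps to such an object by a transfinite composite of pushouts of maps in $I$. This composite is an inflation.
\end{proof}

\subsection{Colimit preserving embeddings}

\begin{theorem}\label{tensor_thm}
The following are equivalent for a presentable exact category $\A$:
\begin{enumerate}[\rm (1)]
\item $\A$ has exact direct limits;
\item there is a colimit preserving exact embedding $\tau\colon\A\to\T$ in a Grothendieck category.
\end{enumerate}
In this case $\tau$ can be chosen to identify the injectives of $\A$ with those of $\T$. This choice is unique up to equivalence and has the following properties:
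\begin{enumerate}[\rm (a)]
\item $\tau$ induces an equivalence $\D(\A)\cong\D(\T)$;
\item if $\G$ is a Grothendieck category and $f\colon\A\to\G$ preserves colimits and conflations, then $f\cong\bar f\tau$ for an exact colimit preserving functor $\bar f\colon\T\to\G$.
\end{enumerate}
\end{theorem}
\begin{proof}
Clearly (2) implies (1). Assume (1). In what follows the letter $E$ denotes injective objects of $\A$.

\smallskip
{\em Construction}: the canonical map $E^{(I)}\to E^I$ is the direct limit of the split monomorphisms $E^J\to E^I$ with $J\subseteq I$ finite. It is therefore an inflation, and summation extends to a map $E^I\to E$. Applying $h$ gives a map $(hE)^I\to hE$ that is the identity on each factor. Hence $hE$ is a pure-injective $\cS$-module, and $\Theta hE$ is injective in $\bT(\cS)$. It follows that
$$\mathcal N=\{F\in\bT(\cS):\Hom(F,\Theta hE)=0\text{ for all }E\}$$
is a localizing subcategory. Let $\T=\bT(\cS)/\mathcal N$, a Grothendieck category, let $q$ be the quotient functor, and put $\tau=q\Theta h$.

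Each $\Theta hE$ is injective and has no non-zero subobject in $\mathcal N$. By \cite[Chapitre III]{Gabriel}, $\tau E$ is injective and $q$ is bijective on morphisms into $\Theta hE$. So $\tau$ induces bijections
\begin{equation}\label{intoE}
\Hom_\A(M,E)\cong\Hom_\T(\tau M,\tau E)\,.
\end{equation}

\smallskip
{\em Every object embeds in some $\tau E$}: given $F\in\bT(\cS)$, let $F_0$ be the intersection of the kernels of all maps $F\to\Theta hE$. A set of such maps suffices, and $\Theta h$ preserves products, so $F_0$ is the kernel of a single map $F\to\Theta hE$. Any map $F_0\to\Theta hE'$ extends to $F$, and therefore vanishes. Hence $F_0\in\mathcal N$ and $qF$ embeds in $\tau E$.

Consequently the functors $\Hom(-,\tau E)$ jointly reflect isomorphisms and exactness. By \eqref{intoE}, $\tau$ preserves colimits and sends conflations to short exact sequences.

\smallskip
{\em Full faithfulness}: given $N$, Lemma \ref{enough} provides conflations $N\to E^0\to N^1$ and $N^1\to E^1\to N^2$. Then $N=\Ker(E^0\to E^1)$ and $\tau N=\Ker(\tau E^0\to\tau E^1)$. So \eqref{intoE} gives $\Hom(M,N)\cong\Hom(\tau M,\tau N)$.

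\smallskip
{\em Reflection of exactness}: suppose that $0\to\tau L\to\tau M\to\tau N\to0$ is exact, and choose an inflation $L\to E$. Since $\tau E$ is injective, this inflation factors through $L\to M$. By cancellation $L\to M$ is an inflation. Its cokernel is $N$, since $\tau$ is fully faithful and preserves cokernels.

\smallskip
{\em Injectives}: an injective object of $\T$ is a summand of some $\tau E$. Idempotents split in $\A$, so it is the image of a summand of $E$. For uniqueness, note that an abelian category with enough injectives is determined by its injectives, and that $\tau N=\Ker(\tau E^0\to\tau E^1)$.

\smallskip
Property (a) now follows from Lemma \ref{verdier}. For (b), consider the triangle functor $\D(\T)\cong\D(\A)\to\D(\G)$ induced by $f$. Any $G\in\T$ is the kernel of $\tau g$ for some $g\colon E^0\to E^1$. So $G$ corresponds to the complex $E^0\to E^1\to\Coker g$ in degrees $0,1,2$. As $f$ preserves cokernels, the image of this complex has cohomology only in degree $0$. The triangle functor therefore restricts to an exact functor $\bar f\colon\T\to\G$ with $\bar f\tau\cong f$. In particular $\bar f(\Ker\tau g)=\Ker fg$. Since $\tau$ and $f$ preserve coproducts, and coproducts are exact in $\T$ and $\G$, the functor $\bar f$ preserves coproducts.
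\end{proof}

\subsection{Generating embeddings}

\begin{definition}
A \emph{generating embedding} of $\A$ is an exact embedding $y\colon\A\to\cP$ in a Grothendieck category such that $y$ preserves direct limits and every object of $\cP$ is a quotient of some $yM$.
\end{definition}

\begin{lemma}\label{gen_derived}
A generating embedding preserves kernels and induces an equivalence $\D(\A)\cong\D(\cP)$.
\end{lemma}
\begin{proof}
The map $y(\Ker g)\to\Ker(yg)$ becomes bijective under every $\Hom(yM,-)$. It is invertible because the $yM$ generate. Given a complex $G$ over $\cP$, choose epimorphisms $yM^n\to G^n$. They induce an epimorphism of complexes $yP_0\to G$, with $P_0^n=M^n\oplus M^{n-1}$. Do the same for its kernel. Since $y$ preserves kernels, we obtain an exact sequence of complexes
$$0\to yP_2\to yP_1\to yP_0\to G\to0\,.$$
Totalization gives a quasi-isomorphism $y(\mathrm{Tot}\,P_\bullet)\to G$, and Lemma \ref{verdier} applies.
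\end{proof}

As explained in the Introduction, the existence part of the next result is essentially due to Kelly \cite{Kelly}. We give a construction by sheaves, which also yields the extension property that we need.

\begin{proposition}\label{yoneda_prop}
Suppose that $\A$ has exact direct limits. A generating embedding $y\colon\A\to\cP$ exists if and only if direct limits commute with kernels in $\A$, and it is then unique up to equivalence.

Moreover, let $f$ be a functor from $\A$ to a cocomplete additive category which preserves direct limits and cokernels of inflations. Then $f\cong\bar fy$ for a colimit preserving functor $\bar f$.
\end{proposition}
\begin{proof}
The condition is necessary by Lemma \ref{gen_derived}. Assume that it holds. Say that a family $(M_i\to M)$ \emph{covers} $M$ if $\bigoplus M_i\to M$ is a deflation. Covers can be composed and, by cancellation, a family that is refined by a cover is a cover. We need two more properties.
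\begin{enumerate}[\rm (i)]
\item If $M=\varinjlim M_i$, then the $M_i$ cover $M$. Indeed, $\bigoplus M_i\to M$ is the direct limit of the split epimorphisms $\bigoplus_{j\leq i}M_j\to M_i$. In particular, every object is covered by objects of $\cS$.
\item Let the $M_i$ cover $M$, and put $M_F=\bigoplus_{i\in F}M_i$ for $F$ finite. For any $N\to M$, the objects $N\times_MM_F$ cover $N$. This follows from (i), since their direct limit is $N\times_M\bigoplus M_i$, which maps to $N$ by a deflation.
\end{enumerate}
Hence the submodules $J\subseteq hS$, $S\in\cS$, whose elements cover $S$ form a linear Grothendieck topology on $\cS$. Let $\cP\subseteq\Mod\cS$ be the category of sheaves. It is a Grothendieck category.

Let $f$ be as in the statement, and let $\tilde f$ be the colimit preserving extension of $f|_\cS$ to $\Mod\cS$. Then $\tilde fh\cong f$, as both preserve $\lambda$-directed colimits. Let $J\subseteq hS$ be a covering sieve with elements $S_i\to S$, and put $K_F=\Ker(S_F\to S)$. Then $J=\varinjlim_F\Coker(hK_F\to hS_F)$, and $K=\varinjlim K_F$ is the kernel of the deflation $\bigoplus S_i\to S$. Therefore
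$$\tilde fJ\cong\Coker\bigl(fK\to f(\textstyle\bigoplus S_i)\bigr)\cong fS\,.$$
So the right adjoint of $\tilde f$ takes values in $\cP$, and $\bar f=\tilde f|_\cP$ is a left adjoint. For $f=\mathrm{id}_\A$ the right adjoint is $h$. Thus $h$ defines a fully faithful, kernel preserving functor $y\colon\A\to\cP$, and $\bar fy\cong f$.

For $g\colon M\to N$, the map $yg$ is an epimorphism if and only if every $S\to N$ with $S\in\cS$ lifts to $M$ on a cover of $S$. If $g$ is a deflation, we get such a cover by covering $S\times_NM$ with objects of $\cS$. Conversely, if such lifts exist, then $g$ is refined by a cover of $N$, so it is a deflation. Hence $y$ is an exact embedding.

Let $M=\varinjlim M_i$. The map $\varinjlim hM_i\to hM$ is locally surjective by (i) and (ii). It is locally injective by (i), because $S=\varinjlim_{j\geq i}\Ker(S\to M_j)$ whenever $S\to M_i$ vanishes in $M$. So $y$ preserves direct limits, and hence coproducts. Since $y\cS$ generates $\cP$, the functor $y$ is a generating embedding.

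Finally, let $y'\colon\A\to\cP'$ be another generating embedding. Then $y'\cS$ generates $\cP'$. By the Gabriel--Popescu theorem for a set of generators (see \cite{Lowen}), $G\mapsto\Hom(y'-,G)|_\cS$ identifies $\cP'$ with the sheaves for the topology of jointly epimorphic sieves. Now $y'$ preserves coproducts, and $y'g$ is an epimorphism exactly when $g$ is a deflation. So this is the topology defined above.
\end{proof}

\section{The derived representation theorem}

\subsection{The pure exact structure}

Let $R\colon\C\to\Add$ be a representation. Extension of scalars makes $c\mapsto\Mod{R_c}$ a pseudofunctor, and $\cmod R$ is its pseudolimit. An object consists of modules $M_c$ and isomorphisms $\alpha_!M_c\cong M_d$, for $\alpha\colon c\to d$, compatible with identities and composition. Passing to adjoint morphisms gives the definition in \cite[Section 3.4]{EV}. We write $\ev_cM=M_c$. A sequence is \emph{pure exact} if it is pure exact at every $c$.

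\begin{lemma}\label{pure}
With the pure exact sequences, $\cmod R$ is a presentable exact category with exact direct limits. Colimits are computed componentwise. If every component of a morphism $g$ is a pure epimorphism followed by a pure monomorphism, then $g$ is a deflation followed by an inflation.
\end{lemma}
\begin{proof}
The functors $\alpha_!$ preserve colimits, so colimits exist and are computed componentwise. A pseudolimit of accessible categories along accessible functors is accessible \cite[Theorem 5.1.6]{MP}. Hence $\cmod R$ is locally presentable.

The functors $\alpha_!$ also preserve pure exact sequences. So the componentwise kernel of a componentwise pure epimorphism is cartesian, and it is the kernel in $\cmod R$. Thus pure exact sequences are kernel--cokernel pairs, and their two maps are exactly the componentwise pure monomorphisms and epimorphisms. The pullback of such an epimorphism $M\to N$ along $N'\to N$ is the kernel of the componentwise pure epimorphism $M\oplus N'\to N$, so it is computed componentwise. The axioms of an exact category, and the exactness of direct limits, are now inherited from the categories $\Mod{R_c}$.

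If $g\colon M\to N$ is as in the last statement, then $N\to\Coker g$ is a deflation, and so is the induced map from $M$ to its kernel.
\end{proof}

The injective objects of this exact category are the \emph{pure-injective} cartesian modules. Its derived category is $\Dp(R)$.

\subsection{The Derived Representation Theorem}

\begin{theorem}\label{main}
Let $R\colon\C\to\Add$ be any representation.
\begin{enumerate}[\rm (1)]
\item There are a Grothendieck category $\T(R)$, a colimit preserving exact embedding $\tau\colon\cmod R\to\T(R)$, and exact colimit preserving functors $Q_c\colon\T(R)\to\bT(R_c)$ with $Q_c\tau\cong\Theta\,\ev_c$, such that:
\begin{enumerate}[\rm --]
\item an object $G$ lies in the essential image of $\tau$ if and only if it is \emph{locally fp-injective}, that is, every $Q_cG$ is fp-injective;
\item $\tau$ identifies the pure-injective cartesian modules with the injective objects of $\T(R)$;
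\item $\tau$ induces an equivalence $\Dp(R)\cong\D(\T(R))$.
\end{enumerate}
\item A generating embedding $y\colon\cmod R\to\cP(R)$ exists if and only if direct limits commute with kernels in $\cmod R$. This holds if $R$ is right flat. When $y$ exists, it is unique up to equivalence, and there are colimit preserving functors $P_c\colon\cP(R)\to\bF(R_c)$ with $P_cy\cong Y\ev_c$, such that:
\begin{enumerate}[\rm --]
\item an object $G$ lies in the essential image of $y$ if and only if it is \emph{locally flat}, that is, every $P_cG$ is flat;
\item $y$ induces an equivalence $\Dp(R)\cong\D(\cP(R))$.
\end{enumerate}
\end{enumerate}
\end{theorem}
\begin{proof}
(1) By Lemma \ref{pure} we may apply Theorem \ref{tensor_thm}, and its part (b) gives the functors $Q_c$. It remains to show that a locally fp-injective $G$ lies in the image of $\tau$. Write $G=\Ker\tau g$ with $g\colon E^0\to E^1$. For each $c$ there is a module $L$ with $\Ker\Theta g_c\cong Q_cG\cong\Theta L$. The inclusion $\Theta L\to\Theta E^0_c$ comes from a pure monomorphism $L\to E^0_c$. Its cokernel $\Theta(E^0_c/L)$ embeds in $\Theta E^1_c$, so $E^0_c/L\to E^1_c$ is also a pure monomorphism. By Lemma \ref{pure}, $g$ is a deflation followed by an inflation. Hence $G\cong\tau(\Ker g)$.

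(2) If $R$ is right flat, then kernels are computed componentwise, so they commute with direct limits. Proposition \ref{yoneda_prop} and Lemma \ref{gen_derived} give everything else except the description of the image. Let $G$ be locally flat, and write $G=\Coker yg$ with $g\colon M\to N$. For each $c$ there is a module $L$ with $\Coker Yg_c\cong P_cG\cong YL$. Then $N_c\to L$ is a pure epimorphism. If $Z$ is its kernel, then $YM_c\to YZ$ is onto, so $M_c\to Z$ is a pure epimorphism. Again $g$ is a deflation followed by an inflation, and $G\cong y(\Coker g)$.
\end{proof}

\subsection{Comparison with the induced representation}

As in \cite[Section 4.2]{EV}, define $R_{fp}$ by $R_{fp}(c)=\fp{R_c}$, with extension of scalars as transition functors. By Lemma \ref{basechange}(1), the Yoneda functors induce a functor $Y\colon\cmod R\to\cmod{R_{fp}}$ that preserves direct limits. As they are fully faithful, $Y$ is an equivalence onto the \emph{locally flat} modules, those whose components are flat functors. This is the theorem of Estrada and Virili, whose proof does not depend on $R$ being strict or taking values in rings. Flatness, however, matters.

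\begin{example}\label{adic}
Let $\ell$ be a prime and let $R$ be the tower $\cdots\to\Z/\ell^3\to\Z/\ell^2\to\Z/\ell$, with $R_n=\Z/\ell^n$. View $R$ as a cartesian module over itself. We claim that multiplication by $\ell$ on $YR$ is a monomorphism in $\cmod{R_{fp}}$. Let $g\colon F\to YR$ satisfy $\ell g=0$. Then $g_{n+1}$ factors through the image under $Y$ of the inclusion $\ell^nR_{n+1}\to R_{n+1}$. Extension of scalars to $R_n$ sends this inclusion to zero, so $g_n=0$ for all $n$.

It follows that the maps $\ell^m\colon R\to R$ are monomorphisms in $\cmod R$, and remain so under $Y$. Their direct limit is the map
$$R\longrightarrow\varinjlim\bigl(R\xrightarrow{\ell}R\xrightarrow{\ell}\cdots\bigr)=0\,.$$
So direct limits do not commute with kernels in either category. Thus $\cmod{R_{fp}}$ is not Grothendieck, and $\cmod R$ has no generating embedding at all. Theorem \ref{main}(1) still applies.
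\end{example}

For the rest of this section $R$ is right flat. By Lemma \ref{basechange}(2) so is $R_{fp}$. Both categories of cartesian modules are then Grothendieck, with componentwise kernels \cite[Section 3.4]{EV}, and $Y$ is a kernel preserving exact embedding. The evaluation functors preserve colimits, so they have right adjoints
$$\coind_c\colon\Mod{R_c}\to\cmod R\,,\qquad\Coind_c\colon\bF(R_c)\to\cmod{R_{fp}}\,.$$
Call an object of $\bF(R_c)$, or of $\cmod{R_{fp}}$, \emph{torsion-free} if it embeds in some $YM$.

\begin{lemma}\label{reflection}
Every $F\in\cmod{R_{fp}}$ has a reflection $\eta\colon F\to F^\flat$ into the locally flat modules, and each $\eta_c$ is the reflection of $F_c$ into the flat functors. Moreover, $\Coind_cY\cong Y\coind_c$.
\end{lemma}
\begin{proof}
Let $\eta_c\colon F_c\to F_c^\flat$ be the reflections into flat functors. For an arrow $c\to d$, the associated functors $\Phi_!$ and $\Phi^*$ preserve flat functors, by Lemma \ref{basechange}(1). By adjunction $\Phi_!\eta_c$ is again a reflection. Reflections are unique, so the $\eta_c$ form a morphism of cartesian modules, and this morphism is a reflection.

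For an $R_c$-module $M$, the map $\Hom(\eta,\Coind_cYM)\cong\Hom(\eta_c,YM)$ is bijective for every $F$. Hence $\Coind_cYM$ is locally flat. It is isomorphic to $Y\coind_cM$, because $\Hom(YN,\Coind_cYM)\cong\Hom(N_c,M)$.
\end{proof}

\begin{definition}
A finite set $\Sigma\subseteq\Ob\C$ is an \emph{atlas} for $R$ if
\begin{enumerate}[\rm (At.1)]
\item a module $F\in\cmod{R_{fp}}$ is zero whenever $F_u=0$ for all $u\in\Sigma$;
\item $\coind_u$ preserves direct limits for all $u\in\Sigma$.
\end{enumerate}
\end{definition}

The last step of the following proof adapts an argument of Positselski for comodules over a coring \cite[Lemma 1.1.3]{Pos}. His argument requires finite weak dimension. This is automatic here, since every object of $\bF(S)$ has flat dimension at most two.

\begin{theorem}\label{criterion}
The following are equivalent for a right flat representation $R$:
\begin{enumerate}[\rm (1)]
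\item $Y$ induces an equivalence $\Dp(R)\cong\D(\cmod{R_{fp}})$;
\item every object of $\cmod{R_{fp}}$ is a quotient of a locally flat one;
\item there is an equivalence $\cP(R)\cong\cmod{R_{fp}}$ carrying $y$ to $Y$.
\end{enumerate}
If $\Sigma$ is an atlas for $R$, they are also equivalent to:
\begin{enumerate}[\rm (1)]
\setcounter{enumi}{3}
\item $\Coind_u$ is exact for all $u\in\Sigma$.
\end{enumerate}
\end{theorem}
\begin{proof}
Condition (2) says that $Y$ is a generating embedding, so (2)$\Rightarrow$(3)$\Rightarrow$(1) by Theorem \ref{main}(2). If (1) holds, every $F$ is isomorphic to $H^0(YM)$ for some complex $M$. Then $F$ is a quotient of $Z^0(YM)=Y(Z^0M)$, which proves (2).

\smallskip
(2)$\Rightarrow$(4). Let $G'\to G$ be an epimorphism in $\bF(R_u)$. Choose an epimorphism $YN\to\Coind_uG$, and let $g\colon YN_u\to G$ be its adjoint. The chosen epimorphism factors through $\Coind_u(g)$, so the latter is onto. Write $N_u=\varinjlim K_i$ with $K_i$ finitely presented. By Lemma \ref{reflection} and (At.2),
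$$\Coind_uYN_u\cong\varinjlim\Coind_uYK_i\,.$$
Each $YK_i\to G$ lifts to $G'$, since $YK_i$ is projective. So the image of $\Coind_uG'\to\Coind_uG$ contains the image of every $\Coind_uYK_i$, and this map is onto.

\smallskip
(4)$\Rightarrow$(2). Put $TF=\bigoplus_{u\in\Sigma}\Coind_uF_u$. The units give a map $F\to TF$. It is a split monomorphism at each $u\in\Sigma$, by the triangle identity, and hence a monomorphism by (At.1). Each $F_u$ is a quotient of a flat functor. By (4) and Lemma \ref{reflection}, there is therefore an epimorphism $YP\to TF$. The module
$$F'=\Ker(YP\to TF/F)$$
is torsion-free and maps onto $F$. So it suffices to treat the case where $F$ is torsion-free.

Suppose that $F\subseteq YM$. Then $TF\subseteq TYM$ is torsion-free, by Lemma \ref{reflection}. For $u\in\Sigma$, the functor $(TF/F)_u$ is a summand of $(TF)_u$, so it is torsion-free and embeds in its reflection. By (At.1), $TF/F\to(TF/F)^\flat$ is a monomorphism. Thus $F'$ is the kernel of a map between locally flat modules, and it is locally flat.
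\end{proof}

\section{Schemes and algebraic stacks}

\subsection{The structure representation}

Let $X$ be an algebraic stack in the sense of \cite{Stacks}. A \emph{chart} is an affine scheme with a smooth map to $X$, and a morphism of charts is a smooth morphism over $X$. Let $\C$ be the opposite of a small skeleton of the category of charts. The \emph{structure representation} $R_V=\cO(V)$ is flat, and $\cmod R\cong\Qcoh(X)$ by smooth descent. For a Deligne--Mumford stack one may use \'etale charts instead, and for a scheme the affine open subsets. The proofs below apply to each of these choices.

\begin{lemma}\label{atlas}
Let $X$ be quasi-compact and quasi-separated. Any finite set of charts $U_1,\dots,U_n$ that covers $X$ is an atlas for $R$.
\end{lemma}
\begin{proof}
The functor $\coind_{U_i}$ is the direct image along $U_i\to X$. This map is quasi-compact and quasi-separated, so (At.2) holds. Suppose that all $F_{U_i}$ vanish. A chart $V$ has a finite jointly surjective family of charts $V_j\to V$, each of which maps to some $U_i$. Then $F_{V_j}=0$, and so $F_V\otimes_{R_V}R_{V_j}=0$ by Lemma \ref{basechange}(3). Faithful flatness gives $F_V=0$.
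\end{proof}

Following \cite{Herzog}, a map of modules $N\to M$ is \emph{phantom} if its composite with any map from a finitely presented module factors through a free module of finite rank. Every map with flat domain is phantom. We call a map of quasi-coherent sheaves phantom if it is phantom on every chart. The next lemma is a variant of \cite[Lemma 2.1]{SlS}.

\begin{lemma}\label{phantom}
Let $W$ be a quasi-compact quasi-separated algebraic space with a map $s\colon W\to\Spec A$, and let $N\to M$ be a phantom map of $A$-modules. Then the image of $\Gamma(W,s^*N)\to\Gamma(W,s^*M)$ lies in the image of the natural map
$$\theta_M\colon M\otimes_A\Gamma(W,\cO)\to\Gamma(W,s^*M)\,.$$
\end{lemma}
\begin{proof}
The functor $\Gamma(W,s^*-)$ preserves direct limits. So every element of $\Gamma(W,s^*N)$ comes from some $K\to N$ with $K$ finitely presented. The composite $K\to M$ factors through some $A^r$, and $\theta_{A^r}$ is bijective.
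\end{proof}

\subsection{The role of the diagonal}

\begin{theorem}\label{stacks}
Let $X$ be a quasi-compact quasi-separated algebraic stack whose closed points have affine stabilizers, and let $R$ be its structure representation. The following are equivalent:
\begin{enumerate}[\rm (1)]
\item $Y$ induces an equivalence $\Dp(R)\cong\D(\cmod{R_{fp}})$;
\item every object of $\cmod{R_{fp}}$ is a quotient of a locally flat one;
\item every quasi-coherent sheaf on $X$ is the target of a phantom epimorphism;
\item $X$ has affine diagonal.
\end{enumerate}
The implications {\rm (1)$\Leftrightarrow$(2)$\Rightarrow$(3)} hold for every algebraic stack.
\end{theorem}
\begin{proof}
Conditions (1) and (2) are equivalent by Theorem \ref{criterion}.

\smallskip
(2)$\Rightarrow$(3). For a module $M$, let $Y_0M\subseteq YM$ consist of the maps $K\to M$ that factor through a free module of finite rank. This is the image of $YP\to YM$, for any surjection $P\to M$ with $P$ free. If $\phi$ is a flat ring map, then $\Phi_!$ is exact, so it carries $Y_0M$ onto $Y_0\phi_!M$. Hence, for $M\in\Qcoh(X)$, the functors $Y_0M_V$ form a cartesian submodule $Y_0M\subseteq YM$. An epimorphism $YN\to Y_0M$ comes from a phantom map $N\to M$. This map is onto, because $(Y_0M_V)(R_V)=M_V$.

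\smallskip
(3)$\Rightarrow$(4). Let $U=\Spec A$ be the disjoint union of finitely many charts covering $X$, with map $p\colon U\to X$. Let $W=U\times_XU$, with projections $s$ and $t$. Given an $A$-module $M$, choose a phantom epimorphism $g\colon N\to p_*M$, and let $g'\colon p^*N\to M$ be its adjoint. The map $g'$ factors through $p^*g$, so it is phantom. The map $g$ factors through $p_*g'$, so $p_*g'$ is onto. By flat base change, the sections of $p^*p_*(-)$ are $\Gamma(W,s^*-)$. Thus $\Gamma(W,s^*g')$ is onto, and $\theta_M$ is onto by Lemma \ref{phantom}.

This holds for all $M$, so $\Gamma(W,s^*-)$ preserves epimorphisms. It is also left exact and preserves direct limits. Hence it preserves colimits, and $\theta_M$ is bijective for all $M$. Proposition \ref{diagonal} now gives (4).

\smallskip
(4)$\Rightarrow$(2). By Lemma \ref{atlas} and Theorem \ref{criterion}, it suffices to show that $\Coind_U$ is exact for a chart $U=\Spec A$. For every chart $V$, the product $U\times_XV$ is again a chart. Put $R'_V=\cO(U\times_XV)$, and let $\phi_V\colon R_V\to R'_V$ and $\psi_V\colon A\to R'_V$ be the flat maps given by the projections. Componentwise extension of scalars gives functors
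$$\cmod{R_{fp}}\xrightarrow{\ \Phi_!\ }\cmod{R'_{fp}}\xleftarrow{\ \Psi_!\ }\bF(A)\,.$$
For a cartesian $F$, both $\Phi_!F$ and $\Psi_!F_U$ are naturally isomorphic to $V\mapsto F_{U\times_XV}$.

For a morphism of charts $V'\to V$ we have $R'_{V'}=R_{V'}\otimes_{R_V}R'_V$. By Lemma \ref{basechange}(4), componentwise restriction of scalars $\Phi^*$ preserves cartesian modules, and so it is right adjoint to $\Phi_!$. For any $A$-module $M$ we have
$$\varprojlim\nolimits_V\,(M\otimes_AR'_V)=\Gamma(X,\coind_UM)=M\,.$$
Using this and Lemma \ref{basechange}(3), we obtain for $G\in\bF(A)$ natural isomorphisms
$$\Hom(F,\Phi^*\Psi_!G)\cong\Hom(\Psi_!F_U,\Psi_!G)\cong\varprojlim\nolimits_V\Hom(F_U,G\otimes_AR'_V)\cong\Hom(F_U,G)\,.$$
Therefore $\Coind_U\cong\Phi^*\Psi_!$, which is exact by Lemma \ref{basechange}(2).
\end{proof}

\begin{corollary}\label{flatgen}
Let $X$ be as in Theorem \ref{stacks}. If every quasi-coherent sheaf on $X$ is a quotient of a flat one, then $X$ has affine diagonal.
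\end{corollary}

For the affine plane with doubled origin, $Y$ is thus not a derived equivalence, whereas both embeddings of Theorem \ref{main} are.

\begin{example}\label{sharp}
Each hypothesis of Theorem \ref{stacks} is needed.

\smallskip
{\em Affine stabilizers}: let $X$ be the classifying stack of an elliptic curve over a field $k$. Its diagonal is not affine. The chart $\Spec k$ is an atlas, and $\bF(k)\cong\Mod k$ is semisimple. So $\Coind_{\Spec k}$ is exact, and $Y$ is a derived equivalence by Theorem \ref{criterion}.

\smallskip
{\em Quasi-separatedness}: let $A$ be the ring of eventually constant sequences in $k$, so that $\Spec A=\mathbb N\cup\{\infty\}$. Glue two copies of $\Spec A$ along $\mathbb N$. The resulting scheme is quasi-compact, and its diagonal is not affine. The ring of every affine open subset is von Neumann regular, and over such a ring all functors are flat. With Zariski charts, $Y$ is therefore an equivalence.

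\smallskip
{\em Quasi-compactness}: let $X=\mathrm{Proj}\,k[x_0,x_1,x_2,\dots]$, a separated integral scheme. Let $U_i=\Spec A_i$ be the locus where $x_i\neq0$, and let $\mathfrak m_i=(x_j/x_i:j\neq i)\subseteq A_i$. The ideals $\mathfrak m_i^{\,i}$ become the unit ideal on overlaps. They glue to a quasi-coherent ideal $\mathcal I$, with $\mathcal I(U_0)=A_0$.

Suppose that $g\colon N\to\mathcal I$ is a phantom epimorphism, and choose $\nu\in N(U_0)$ with $g(\nu)=1$. For some $n$, the section $x_0^n\nu$ extends to a section $\tilde\nu$ of $N(n)$ over $U_0\cup U_1$. Since $U_0$ is dense, $g(\tilde\nu)=x_0^n$. Take $i>\max\{n,1\}$ and $W=U_i\cap(U_0\cup U_1)$. This is the complement in $U_i$ of the common zeros of two variables, so $\Gamma(W,\cO)=A_i$. By Lemma \ref{phantom},
$$(x_0/x_i)^n=g(\tilde\nu/x_i^n)\in\mathfrak m_i^{\,i}\,,$$
which is false. So (3) fails, and with it (1) and (2), although (4) holds. In particular, $\mathcal I$ is not a quotient of a flat quasi-coherent sheaf.
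\end{example}

\section{Pure-injective envelopes and compact generation}

\subsection{Envelopes and the injective model structure}

\begin{corollary}\label{envelopes}
Let $R\colon\C\to\Add$ be any representation.
\begin{enumerate}[\rm (1)]
\item Every cartesian module has a pure-injective envelope, and this envelope is a pure monomorphism.
\item There is a model structure on $\Ch(\cmod R)$ whose cofibrations are the degreewise pure monomorphisms and whose weak equivalences are the maps with pure acyclic cone. Its homotopy category is $\Dp(R)$.
\end{enumerate}
\end{corollary}
\begin{proof}
(1) By Theorem \ref{main}(1), an injective envelope of $\tau M$ has the form $\tau i$, where $i\colon M\to E$ is a pure monomorphism and $E$ is pure-injective. If $fi=i$, then $\tau f$ is invertible, and hence so is $f$.

(2) Define the three classes of maps by applying $\tau$ and using the injective model structure on $\Ch(\T(R))$. The cofibrations and weak equivalences are then as stated. Since $\Ch(\cmod R)$ is bicomplete and $\tau$ is fully faithful, only the factorization axioms need proof. In either factorization $\tau M\to G\to\tau N$, the second map is a fibration. So $G^n$ is the sum of $\tau N^n$ and an injective object, and it lies in the image of $\tau$.
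\end{proof}

\subsection{The pure derived category of a scheme}

For a scheme $X$, write $\Dp(X)$ for the pure derived category of its structure representation. When $X$ is quasi-compact and quasi-separated, Hosseini \cite{Hosseini} identified it with the homotopy category of pure-injective sheaves. We use his observation that direct images from affine open subsets preserve pure exactness, even when they are not exact.

\begin{theorem}\label{compact}
Let $X$ be a quasi-compact quasi-separated scheme. The finitely presented sheaves are compact generators of $\Dp(X)$. Moreover, for a finite affine open cover $\mathcal U$, a finitely presented sheaf $K$ and $M\in\Qcoh(X)$,
$$\Hom_{\Dp(X)}(K,M[n])\cong\check H^n(\mathcal U,\mathcal Hom(K,M))\,.$$
\end{theorem}
\begin{proof}
Let $j\colon U\to X$ be a member of $\mathcal U$. A pure exact sequence on $U$ is a direct limit of split sequences, and $j_*$ preserves direct limits. So $j_*$ preserves pure exactness, and the adjunction $j^*\dashv j_*$ passes to pure derived categories. As $j^*K$ is pure-projective, the natural map
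\begin{equation}\label{homK}
H^n\Hom(K,N)\longrightarrow\Hom_{\Dp(X)}(K,N[n])
\end{equation}
is bijective for all $n$ when $N$ is the direct image of a complex on $U$.

For a complex $M$, let $\check CM$ be the total complex of its alternating \v Cech resolution. It has a finite degreewise split filtration whose quotients are shifts of direct images of restrictions of $M$ to intersections of members of $\mathcal U$. These intersections are quasi-compact, so each quotient is the direct image of a complex of quasi-coherent sheaves on one member of $\mathcal U$. Hence \eqref{homK} is bijective for $N=\check CM$. The cone of $M\to\check CM$ is contractible on each member of $\mathcal U$, so it is pure acyclic. Therefore
$$\Hom_{\Dp(X)}(K,M[n])\cong H^n\Hom(K,\check CM)\,.$$
This gives the stated formula. Coproducts in $\Dp(X)$ are computed termwise and the right-hand side commutes with them, so $K$ is compact.

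Suppose that these groups vanish for all $K$ and $n$. Then the sequences $0\to Z^n\to(\check CM)^n\to Z^{n+1}\to0$, where $Z^n$ denotes the cycles, are exact under every $\Hom(K,-)$. Since $\Qcoh(X)$ is locally finitely presented \cite[I.6.9.12]{GD}, they are direct limits of split sequences. So $\check CM$ is pure acyclic, and $M=0$ in $\Dp(X)$.
\end{proof}

\appendix
\section{A criterion for the diagonal to be affine}

In this appendix we prove the geometric statement used in Theorem \ref{stacks}. Let $X$ be a quasi-compact quasi-separated algebraic stack. We need three known facts.
\begin{enumerate}[\rm --]
\item The space $|X|$ is spectral \cite[Tag 0DQN]{Stacks}. In particular it is $T_0$, and every non-empty closed subset contains a closed point.
\item For $\xi\in|X|$, the reduced closed substack $Z$ with generic point $\xi$ has a dense open substack that is a gerbe over an integral affine scheme. The generic fibre of this gerbe is the residual gerbe $\G_\xi$. See \cite[Tag 06RC]{Stacks} and \cite[Theorem B.2 and its proof]{Rydh}.
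\item A quasi-separated group algebraic space of finite type over a field is a separated scheme \cite[Tags 08BH and 0B8F]{Stacks}. If it is quasi-affine, then it is affine \cite[VI$_{\mathrm B}$, 11.11]{SGA3}.
\end{enumerate}

\begin{proposition}\label{diagonal}
Suppose that the closed points of $X$ have affine stabilizers. Let $p\colon U=\Spec A\to X$ be smooth and surjective, and let $W=U\times_XU$, with projections $s$ and $t$. If
$$\theta_M\colon M\otimes_A\Gamma(W,\cO)\to\Gamma(W,s^*M)$$
is bijective for every $A$-module $M$, then $X$ has affine diagonal.
\end{proposition}
\begin{proof}
Put $W'=\Spec\Gamma(W,\cO)$ and let $q\colon W\to W'$ be the canonical map. Write $s=s'q$ and $t=t'q$. The map $q$ is of finite type, since $s$ is. We will show that $q$ is an isomorphism. This suffices, because $W\to U\times U$ is the base change of the diagonal along a smooth cover.

For $x,y\in U$, put
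$$W_{x,y}=\Spec k(x)\times_X\Spec\cO_{U,y}\,.$$
This is obtained from $W$ by taking the fibre of $s$ at $x$ and localizing along $t$ at $y$. Define $W'_{x,y}$ in the same way from $W'$, $s'$ and $t'$. The bijectivity of $\theta_{k(x)}$ and flat base change give
\begin{equation}\label{fibre}
W'_{x,y}=\Spec\Gamma(W_{x,y},\cO)\,.
\end{equation}
Fix $w'\in W'$, and let $x=s'(w')$ and $y=t'(w')$.

\smallskip
{\em Step 1: $p(x)=p(y)$.} The scheme $W'_{x,y}$ is non-empty, so $W_{x,y}$ is non-empty by \eqref{fibre}. Hence $p(x)$ is a generization of $p(y)$. Exchanging the two factors of $W$ shows that $p(y)$ is also a generization of $p(x)$. As $|X|$ is $T_0$, the two points coincide. Call this point $\xi$.

\smallskip
{\em Step 2: if $\xi$ has affine stabilizer, then $q^{-1}(w')\to\Spec k(w')$ is an isomorphism.} Let $Z$ be the reduced closure of $\xi$, and let $L=Z\times_X\Spec\cO_{U,y}$, an affine scheme. Every point of $L$ maps to a point of $Z$ that is a generization of $\xi$, hence to $\xi$. By the description of $\G_\xi$ as a generic fibre, $L\to Z$ factors through the monomorphism $\G_\xi\to Z$. The same holds for $\Spec k(x)\to Z$. Thus
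$$W_{x,y}=\Spec k(x)\times_ZL=\Spec k(x)\times_{\G_\xi}L\,.$$
A gerbe over a field with affine stabilizer has affine diagonal, so $W_{x,y}$ is affine. By \eqref{fibre}, $W_{x,y}\to W'_{x,y}$ is an isomorphism. Its fibre at $w'$ is the map in question.

\smallskip
{\em Step 3: all stabilizers are affine.} Let $\sigma\colon U\to\underline{\Spec}_X(p_*\cO_U)$ be the canonical map over $X$. Its base change along $p$ is $q$. Let $U^0\subseteq U$ be the open set where $\sigma$ is quasi-finite. The quasi-finite locus of $q$ is $s^{-1}(U^0)$, and by symmetry it is also $t^{-1}(U^0)$. So $U^0$ is the preimage of an open subset of $|X|$. By Step 2 this subset contains all closed points, and hence it is all of $|X|$. Therefore $q$ is quasi-finite.

For any $z\in U$, the stabilizer $W\times_{U\times U}\Spec k(z)$ is now quasi-finite over the affine scheme $W'\times_{U\times U}\Spec k(z)$. It is a separated scheme, so it is quasi-affine by Zariski's Main Theorem. Being a group, it is affine.

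\smallskip
{\em Step 4: conclusion.} Step 2 now applies to every $w'$. So $q$ is unramified, universally injective and surjective; that is, it is a surjective monomorphism of finite type. Such a map is separated and quasi-finite, hence quasi-affine. Thus $W$ is a quasi-affine scheme, and $q\colon W\to\Spec\Gamma(W,\cO)$ is an open immersion. Since it is surjective, it is an isomorphism.
\end{proof}

\end{document}
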